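\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}

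\begin{document}

\title{On the formal characters of irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG\subset\GL(V)$ be a connected complex semisimple group acting irreducibly and $\bT$ a maximal torus of $\bG$. We study the connected reductive subgroups $\bH\subset\GL(V)$, irreducible or not, that have $\bT$ as a maximal torus. For $\bG$ of any type, we prove that the roots of all such $\bH$ together form a root system, which we compute from the highest weight of $V$. The groups $\bH$ correspond to those of its subsystems that pass a finite positivity test. We then give a necessary and sufficient condition for every $\bH$ to be conjugate into $\bG$. It is in closed form except for some highest weights in types $C_n$ and $F_4$. As an application, one irreducible monodromy group satisfying this condition contains, up to conjugation, all the semisimple monodromy groups of a compatible system.
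\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a finite dimensional complex vector space and $\bG$ a connected reductive subgroup of $\GL(V)$. The \emph{formal character} of $\bG$ is the conjugacy class in $\GL(V)$ of a maximal torus $\bT$ of $\bG$. It remembers the weights of $V$ and their multiplicities, but it forgets the roots. For a semisimple compatible system of $\ell$-adic representations of a number field, the formal character of the connected monodromy group is independent of $\ell$ by Serre \cite{Se81}, and so is that of its derived group by Hui \cite[Theorem 3.19]{Hui13}. The groups themselves are only conjectured to be independent of $\ell$. This leads to the following problem (see Q1 and Q1$'$ in \cite{TA26}).

\begin{question}
Which connected reductive subgroups $\bH\subset\GL(V)$ have the same formal character as $\bG$?
\end{question}

The subgroups of maximal rank in $\bG$ are obvious answers. There can be others: the adjoint representation of $\SL_3$ has the formal character of the representation $\C^7\oplus\C$ of $G_2$. Larsen-Pink answered the question when $\bG$ and $\bH$ are both semisimple and irreducible \cite[Theorem 4]{LP90}. However, the irreducibility of one member of a compatible system is not known in general to pass to the other members, so it is important to allow reducible $\bH$. The results we know in that direction concern groups $\bG$ of type A. Hui treated arbitrary representations under restrictions on the simple factors \cite[\S2]{Hui13}, \cite[\S3]{Hui18}. Hui-Lee treated the formal characters of irreducible representations of products of copies of $\SL_2$ \cite{HL25}. Irreducible representations of type A are the subject of \cite{TA26}.

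In this article, $\bG$ is semisimple and irreducible \emph{of arbitrary type}, and $\bH$ is any connected reductive group. Let $X$ be the character group of $\bT$, let $\Phi\subset X$ be the set of roots of $\bG$, and let $W$ be the Weyl group. Denote by $m(\mu)$ the multiplicity of $\mu\in X$ in $V$. The decomposition $\Phi=\bigsqcup_i\Phi_i$ into irreducible systems gives $V=\bigotimes_i V_i$, where $V_i$ is irreducible of highest weight $\lambda_i\neq0$. We call the pairs $(\Phi_i,\lambda_i)$ the \emph{factors} of $V$. The \emph{label} of a simple root $\alpha\in\Phi_i$ is $\langle\lambda_i,\alpha^\vee\rangle$. Fundamental weights $\omega_j$ are numbered as in \cite{Bou}.

We count $A_1$ as $B_1$, $C_2$ as $B_2$, and $A_3$ as $D_3$. The short roots of a factor of type $B_n$ are written $\pm e_1,\dots,\pm e_n$. Such a factor is \emph{spinorial} if the coordinates of its highest weight in this basis are not integers. It is \emph{cubical of size $s$} if either $n=1$ and $\dim V_i=s$, or $V_i$ is the spin representation and $s=2$.

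\begin{definition}\label{defR}
Let $R\subset X$ be the union of $\Phi$ and the following sets.
\begin{enumerate}[(a)]
\item The set $\pm W(\alpha-\alpha')$, whenever $\alpha,\alpha'$ are simple roots with equal labels in a factor of type $A_2$ or $D_n$ ($n\geq3$), and the transposition of $\alpha$ and $\alpha'$ is an automorphism of the Dynkin diagram.
\item The vectors $\pm e_1\pm e_2\pm e_3\pm e_4$, for each factor of type $C_4$ with long roots $\pm2e_j$ and highest weight $\omega_2$ or $\omega_1+\omega_2+\omega_3$.
\item The vectors $\pm2e_1,\dots,\pm2e_n$, for each non-spinorial factor of type $B_n$ ($n\geq1$).
\item The vectors $e+e'$, where $e,e'$ are short roots of two distinct cubical factors of the same size.
\end{enumerate}
\end{definition}

A \emph{subsystem} of a root system is a subset $\Psi$ that is stable under the reflections in its own elements. Write $W(\Psi)$ for its Weyl group and $\rho_\Psi$ for half the sum of its positive roots. Let $\bZ$ be the centralizer of $\bT$ in $\GL(V)$. Our first result is the following.

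\begin{thm}\label{main}
Let $\bG\subset\GL(V)$ be a connected semisimple group acting irreducibly.
\begin{enumerate}[(i)]
\item An element of $X$ is a root of some connected reductive subgroup of $\GL(V)$ with maximal torus $\bT$ if and only if it belongs to $R$. The set $R$ is a root system, possibly non-reduced.
\item Taking roots is a bijection from the $\bZ$-conjugacy classes of such subgroups to the reduced subsystems $\Psi\subset R$ that satisfy
\begin{equation}\label{pos}
\sum_{w\in W(\Psi)}\sgn(w)\,m(\mu+\rho_\Psi-w\rho_\Psi)\geq0
\quad\text{for all $\Psi$-dominant }\mu\in X.
\end{equation}
\end{enumerate}
\end{thm}

\noindent\textbf{Example:} For every irreducible representation of $\SO_{2n+1}$ other than the trivial one, $R$ is of type $BC_n$. Its formal character is also that of a representation of $\SL_2\times\SO_{2n-1}$.

\begin{definition}
We say that $V$ is \emph{rigid} if every connected reductive subgroup of $\GL(V)$ with the same formal character as $\bG$ is conjugate to a subgroup of $\bG$.
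\end{definition}

For rigid $V$, the answer to the Question is the list of subgroups of maximal rank given by the theory of Borel-de Siebenthal \cite{BdS49}.

\begin{thm}\label{rigid}
The representation $V$ is rigid if and only if every $V_i$ is rigid and no two factors of type $A_1$ have the same dimension. For simple $\bG$, the following statements hold.
\begin{enumerate}[(i)]
\item Outside types $C_n$ $(n\geq3)$ and $F_4$, rigidity is given by the table
\[
\begin{array}{l|l}
\text{type} & V\text{ is rigid}\\ \hline
A_1 & \text{if and only if $\dim V$ is even}\\
A_2,\ A_3 & \text{if and only if $V$ is not self-dual}\\
A_n\ (n\geq4),\ E_6,\ E_7,\ E_8 & \text{always}\\
B_n\ (n\geq2) & \text{never}\\
D_4 & \text{if and only if the three end labels are distinct}\\
D_n\ (n\geq5) & \text{if and only if the two spin labels are distinct}\\
G_2 & \text{if and only if the short label is not $2$ mod $3$.}
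\end{array}
\]
\item In types $C_n$ $(n\geq3)$ and $F_4$, let $\gamma$ and $\delta$ be the short and the long simple root joined by the double bond, and put $\gamma'=\gamma+\delta$. Then $V$ is rigid if and only if
\begin{equation}\label{mixed}
m(\mu)+m(\mu+\gamma+\gamma')<m(\mu+\gamma)+m(\mu+\gamma')
\end{equation}
for some $\mu\in X$ with $\langle\mu,\gamma^\vee\rangle\geq0$ and $\langle\mu,\gamma'^\vee\rangle\geq0$. Such a $\mu$ exists if the label of $\gamma$ is even and that of $\delta$ is nonzero. It does not exist if all short labels are odd, or if the type is $C_n$ and the label of $\delta$ is zero.
\end{enumerate}
\end{thm}

\begin{cor}\label{galois}
Let $\{\varrho_\ell:\Gal_K\to\GL_N(\Q_\ell)\}_\ell$ be a semisimple strictly compatible system of representations of a number field $K$. Embed each $\Q_\ell$ in $\C$, and let $\bG_\ell\subset\GL_{N,\C}$ be the derived group of the identity component of the algebraic monodromy group of $\varrho_\ell$. Suppose $\bG_{\ell_0}$ is irreducible for one prime $\ell_0$.
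\begin{enumerate}[(i)]
\item For every $\ell$, the root system of $\bG_\ell$ is a subsystem of the system $R$ attached to $\bG_{\ell_0}$.
\item If $\C^N$ is a rigid representation of $\bG_{\ell_0}$, then every $\bG_\ell$ is conjugate to a subgroup of maximal rank in $\bG_{\ell_0}$.
\end{enumerate}
\end{cor}

\begin{remark}
Two points are not settled in closed form. When $V$ is not rigid, we do not in general list the subsystems satisfying (\ref{pos}). For the highest weights of $C_n$ and $F_4$ not named in Theorem \ref{rigid}(ii), we do not evaluate (\ref{mixed}). Both are finite computations for a given $V$. Remark \ref{C3} shows that the labels of $\gamma$ and $\delta$ alone do not decide the second one.
\end{remark}

The proofs are organized as follows. The formal character determines an inner product and the root lattice of $\bG$, and every root of $\bH$ defines a reflection of this lattice (\S\ref{s2}). In \S\ref{s3} we find the reflections of the lattice that preserve the multiplicities, by comparing faces of the weight polytope. This shows that all roots of $\bH$ lie in $R$. For the converse we must produce groups that do not lie in $\bG$. The main source is a degeneration of the invariant bilinear form of a classical group that leaves the characters unchanged (\S\ref{s4.1}). It remains to decide when a subsystem of $\Phi$ that is not closed can occur. This depends on the short roots in a single plane, which are studied in \S\ref{s4.2}. The results are assembled in \S\ref{s5}.

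\section{Some results on formal characters}\label{s2}

\subsection{Admissible root systems}
Put $E=X\otimes\R=\bigoplus_iE_i$, where $E_i$ is the span of $\Phi_i$. We work in the group ring $\Z[E]$, which is an integral domain. Write $\chi=\sum_\mu m(\mu)e^\mu=\prod_i\chi_i$, where $\chi_i$ is the character of $V_i$. Let $\Aut(\chi)$ be the stabilizer of $\chi$ in $\GL(E)$.

The weights of $V$ generate $X$, so the form $\sum_\mu m(\mu)\mu(u)\mu(v)$ on $E^*$ is positive definite. As in \cite{LP90} and \cite[\S2.3]{Hui13}, we give $E$ the dual inner product $(~,~)$. It is invariant under $\Aut(\chi)$. Since $W\subset\Aut(\chi)$, the spaces $E_i$ are orthogonal, and on each of them $(~,~)$ is a multiple of the Killing form. For $\beta\neq0$, let $s_\beta$ be the orthogonal reflection in $\beta$ and put $\langle\mu,\beta^\vee\rangle=2(\mu,\beta)/(\beta,\beta)$.

\begin{definition}
A subset $\Psi\subset X$ is \emph{admissible} if it is the set of roots of a connected reductive subgroup of $\GL(V)$ with maximal torus $\bT$.
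\end{definition}

For a reduced root system $\Psi$ with a choice of positive roots, put
\[
\Delta_\Psi=\prod_{\beta\in\Psi^+}(e^{\beta/2}-e^{-\beta/2})=\sum_{w\in W(\Psi)}\sgn(w)e^{w\rho_\Psi}.
\]
The uniqueness assertion below is the argument of \cite[\S3.2]{Hui18}.

\begin{prop}\label{adm}
A finite set $\Psi\subset X\setminus\{0\}$ is admissible if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $\Psi$ is reduced, and for each $\beta\in\Psi$ we have $s_\beta\Psi=\Psi$, $s_\beta\chi=\chi$, and $\langle X,\beta^\vee\rangle\subset\Z$;
\item the coefficient of $e^\nu$ in $\Delta_\Psi\chi$ is non-negative for every strictly $\Psi$-dominant $\nu$.
\end{enumerate}
Given (i), condition (ii) is the same as (\ref{pos}). An admissible $\Psi$ determines its group up to conjugation by $\bZ$.
\end{prop}

\begin{proof}
Let $\bH$ have maximal torus $\bT$ and roots $\Psi$. Its Weyl group preserves $\chi$ and is therefore orthogonal. Hence its coroots are the $\beta^\vee$, and (i) holds. By the Weyl character formula, the coefficient of $e^{\mu+\rho_\Psi}$ in $\Delta_\Psi\chi$ is the multiplicity in $V$ of the irreducible $\bH$-module of highest weight $\mu$. This coefficient is the sum in (\ref{pos}), and (ii) follows.

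Conversely, (i) defines a root datum on $X$, and thus a connected reductive group $\bH$ with maximal torus $\bT$. By (ii), $\chi$ is the character of an $\bH$-module, which we may identify with $V$ as a $\bT$-module. The kernel of $\bH\to\GL(V)$ is normal and meets $\bT$ trivially, so it is trivial.

Two subgroups with the same $\Psi$ have the same root datum. Hence there is an isomorphism between them that is the identity on $\bT$. It identifies their characters on $V$, so it is induced by an element of $\GL(V)$. This element centralizes $\bT$.
\end{proof}

Recall that a subsystem $\Psi'\subset\Psi$ is \emph{closed} if $(\Psi'+\Psi')\cap\Psi\subset\Psi'$. For instance, the intersection of $\Psi$ with a subspace is closed. If $\Psi$ is the root system of $\bH$, then its closed subsystems are the root systems of the connected reductive subgroups of $\bH$ containing $\bT$ \cite{BdS49}. We will use the following consequences freely.

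\begin{cor}\label{rules}
\begin{enumerate}[(i)]
\item Closed subsystems and $\Aut(\chi)$-translates of admissible systems are admissible.
\item A subset of $\Z\Phi_i$ is admissible for $V$ if and only if it is admissible for $V_i$. A union of such subsets, one for each $i$, is admissible.
\item A subgroup with roots $\Psi$ is $\bZ$-conjugate into $\bG$ if and only if $\Psi$ is a closed subsystem of $\Phi$.
\end{enumerate}
\end{cor}

\subsection{The root lattice}\label{s2.2}
Put $Q_i=\Z\Phi_i$ and $Q=\bigoplus_iQ_i$. The use of this lattice is due to Larsen-Pink \cite[\S4]{LP90}.

\begin{lemma}\label{lattice}
The group $\Aut(\chi)$ preserves $Q$, and every admissible system is contained in $Q$.
\end{lemma}

\begin{proof}
A root vector of a subgroup of $\GL(V)$ acts non-trivially on $V$. Thus every element of an admissible system is a difference of two weights. This applies in particular to $\Phi$. Since $V$ is irreducible under $\bG$, all differences of weights lie in $Q$. Therefore they generate $Q$, and both assertions follow.
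\end{proof}

If $\Phi_i$ is of type $B_n$, then $Q_i=\Z e_1\perp\dots\perp\Z e_n$. Otherwise, the short roots $\Phi_i^{s}$ (all roots in the simply laced case) form an irreducible simply laced system of rank at least $2$. They generate $Q_i$ and are its minimal vectors, and $Q_i$ is orthogonally indecomposable. For $C_n$, $F_4$, $G_2$, the system $\Phi_i^s$ is of type $D_n$, $D_4$, $A_2$ respectively.

By Eichler's theorem, a positive definite lattice has a unique decomposition as an orthogonal sum of indecomposable sublattices \cite[Chapter II, \S6]{MH73}. Hence $\Aut(\chi)$ permutes the following \emph{components} of $Q$: the lattices $\Z e$ for the short roots $e$ of the factors of type $B$, and the lattices $Q_i$ of the other factors.

\subsection{Faces}\label{s2.3}
Let $\lambda$ be the highest weight of an irreducible module and $J$ a set of simple roots. The weight spaces with weights in $\lambda+\R J$ form the irreducible module of highest weight $\lambda$ for the Levi subalgebra attached to $J$. We call it the \emph{$J$-face}. If $\Psi\subset\R J$, then multiplication by $\Delta_\Psi$ respects the cosets of $\R J$. Therefore, if $\Psi$ is admissible, condition (ii) of Proposition \ref{adm} also holds for the character of the $J$-face.

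\section{Symmetries of the formal character}\label{s3}

\subsection{Factors of type $B$}

\begin{lemma}\label{cube}
Let $\Phi_i$ be of type $B_n$ and put $x_j=e^{e_j}$. Then $\chi_i$ is the product of a function of $x_1$ and a function of $x_2,\dots,x_n$ if and only if the factor is cubical. If its size is $s$, then
\[
\chi_i=\prod_{j=1}^nu_s(x_j),\qquad u_s(x)=x^{(s-1)/2}+x^{(s-3)/2}+\dots+x^{-(s-1)/2}.
\]
\end{lemma}

\begin{proof}
The formula for cubical factors is clear, and so is the case $n=1$. Suppose $n\geq2$ and $x_1$ splits off. By symmetry every variable splits off, so the set of weights is a cartesian power. Hence $\lambda_i=(k,\dots,k)$ for some $k>0$.

The face of type $B_2$ is the module $\Sym^{2k}\C^4$ of $\mathfrak{so}_5\cong\mathfrak{sp}_4$. Its character is a product of functions of $x_{n-1}$ and $x_n$. Its edges in the directions $e_{n-1}$ and $e_n$ are strings of $2k+1$ weights of multiplicity one. Thus
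\[
\binom{2k+3}{3}=(2k+1)^2,
\]
which gives $k=1/2$.
\end{proof}

\subsection{Triality in type $C_4$}

\begin{lemma}\label{triality}
Let $\Phi_i$ be of type $C_4$. If $\chi_i$ is invariant under all automorphisms of $\Phi_i^s$, then $\lambda_i$ is $\omega_2$ or $\omega_1+\omega_2+\omega_3$.
\end{lemma}

\begin{proof}
Take the base $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$, $\alpha_3=e_3-e_4$, $\alpha_4=e_3+e_4$ of $\Phi_i^s$, and write $\lambda_i=(l_1,l_2,l_3,l_4)$. The extreme weights that are dominant for this base are $(l_1,l_2,l_3,\pm l_4)$. A diagram automorphism of order $3$ permutes this set of at most two elements, so it fixes $\lambda_i$. Hence
\[
\lambda_i=(2a+b,\,a+b,\,a,\,0),\qquad a,b\geq0.
\]
The automorphism exchanging $\alpha_1$ and $\alpha_4$ also fixes $\lambda_i$. It gives two equalities between dimensions of faces.

The face spanned by $\alpha_1,\alpha_3$ is of type $A_1\times A_1$ and has dimension $(a+1)^2$. The face spanned by $\alpha_3,\alpha_4$ is the $\mathfrak{sp}_4$-module $\Sym^a\C^4$. Thus $a\in\{0,1\}$.

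The faces spanned by $\alpha_1,\alpha_2,\alpha_3$ and by $\alpha_2,\alpha_3,\alpha_4$ are the modules of highest weight $(a+b,a,0)$ for $\mathfrak{so}_6$ and for $\mathfrak{sp}_6$. If $a=0$, they consist of the harmonic polynomials and of all polynomials of degree $b$ in six variables. Since $\lambda_i\neq0$, this forces $b=1$. If $a=1$, put $p=b+1$. The Weyl dimension formula gives
\[
\frac{p(p+2)^2(p+4)}{3}=\frac{p(p+2)(p+3)(p+4)(p+6)}{30}.
\]
This reduces to $p^2-p-2=0$, so again $b=1$.
\end{proof}

\subsection{The possible roots}

\begin{prop}\label{necessary}
Every admissible system is contained in $R$.
\end{prop}

\begin{proof}
Let $\beta$ belong to an admissible system. By Lemma \ref{lattice} we can write $\beta=k\beta_0$, with $k\geq1$ and $\beta_0$ primitive in $Q$. Since $\langle\beta_0,\beta^\vee\rangle=2/k$ is an integer, $k$ is $1$ or $2$.

Suppose $k=2$. Then $(\mu,\beta_0)/(\beta_0,\beta_0)\in\Z$ for all $\mu\in X$. Taking $\mu\in Q$, we see that $\Z\beta_0$ is an orthogonal summand of $Q$. Hence $\beta_0$ is a short root of a factor of type $B$. Taking for $\mu$ the highest weight, we see that this factor is not spinorial. This is case (c) of Definition \ref{defR}.

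From now on $\beta$ is primitive. The reflection $s_\beta$ permutes the components of $Q$ and its $(-1)$-eigenspace is a line. So either it exchanges two components of rank one, or $\beta$ lies in a single component.

In the first case $\beta=e+e'$, where $e,e'$ are short roots of factors of type $B$. If the factors coincide, then $\beta\in\Phi$. Suppose they are distinct, with indices $i$ and $j$. Composing $s_\beta$ with sign changes in $W$, we obtain an identity
\[
\chi_i(x,y)\,\chi_j(x',y')=\chi_i(x',y)\,\chi_j(x,y'),
\]
where $x,x'$ are the variables attached to $e,e'$ and $y,y'$ stand for the remaining ones. Setting $x'=1$ and $y'=1$ shows that $\chi_i(x,y)$ is a multiple of $\chi_j(x,1)\chi_i(1,y)$. The same holds with $i$ and $j$ exchanged. By Lemma \ref{cube}, both factors are cubical of the same size. This is case (d).

In the second case, $\beta\in\Phi$ if the component has rank one. Otherwise $\beta\in Q_i$ for a factor not of type $B$, and $s_\beta$ preserves $\chi_i$ and $\Phi_i^s$. Assume $\beta\notin\Phi_i^s$. Since roots are primitive, $\beta^\perp$ is not a root hyperplane of $\Phi_i^s$. It therefore meets an open chamber, and $s_\beta$ permutes the corresponding base of $\Phi_i^s$. Being a reflection, it transposes two simple roots $\alpha,\alpha'$ and fixes the others. Hence $\beta=\pm(\alpha-\alpha')$ and $\Phi_i^s$ is of type $A_2$ or $D_n$ with $n\geq3$.

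If $\Phi_i$ is simply laced, we may conjugate by $W$ and assume the base is the standard one. Then $s_\beta$ fixes the unique dominant extreme weight $\lambda_i$, and we are in case (a). If $\Phi_i$ is of type $G_2$, $F_4$, or $C_n$ with $n\neq4$, then $\alpha-\alpha'$ is a long root of $\Phi_i$. If $\Phi_i$ is of type $C_4$, then $\beta$ is a long root or one of the vectors $\pm e_1\pm e_2\pm e_3\pm e_4$. In the last event, $s_\beta$ and the reflection in a long root induce different transpositions of the diagram $D_4$. Hence $\chi_i$ is invariant under all automorphisms of $\Phi_i^s$, and we are in case (b) by Lemma \ref{triality}.
\end{proof}

\section{Construction of admissible systems}\label{s4}

In this section $\bG$ is simple and $\lambda$ is the highest weight of $V$.

\subsection{Degenerating the invariant form}\label{s4.1}
Let $M$ be a vector space of dimension $N$ with a non-degenerate form $b$ that is symmetric ($\epsilon=1$) or alternating ($\epsilon=-1$). Let $I(M)$ be $\SO(M)$ or $\Sp(M)$ accordingly. Decompose $M=M'\perp M''$, where $M'$ is spanned by the vectors of weights $\pm e_1,\dots,\pm e_a$, and put $N''=N-2a$.

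The next proof uses the Koszul complex of the null cone, which is studied in detail in \cite{SSW13}. For $a=1$ in the orthogonal case, compare the branching rule of Tsukamoto \cite{Ts81}.

\begin{lemma}\label{degenerate}
Let $\lambda$ be a partition with at most $k$ parts, where $2k<N$. Assume $N''\geq2k-1$ if $\epsilon=1$, and $N''\geq2k-2$ if $\epsilon=-1$. Then the character of the irreducible $I(M)$-module $V_\lambda$ is the restriction to the torus of the character of a $\GL(M')\times I(M'')$-module.
\end{lemma}

\begin{proof}
Let $S$ be the ring of polynomial functions on $M^k$, with its action of $\GL_k$. Let $J\subset S$ be the ideal generated by the $c=k(k+\epsilon)/2$ functions $b(v_i,v_j)$. Let $J''$ be generated by the functions $b(v_i'',v_j'')$, where $v''$ is the projection of $v$ to $M''$.

We claim that both ideals have codimension $c$. The variety of isotropic $r$-planes in $M''$, when non-empty, has dimension $r(N''-r)-r(r+\epsilon)/2$. So the $k$-tuples that span such a plane have codimension
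\[
(k-r)(N''-r)+\frac{r(r+\epsilon)}2=c+(k-r)\Big(N''-r-\frac{k+r+\epsilon}2\Big)
\]
in $(M'')^k$. By the assumption on $N''$, this is at least $c$ for all $r\leq k$. The claim follows for $J''$, and the same count with $N$ in place of $N''$ proves it for $J$.

Both ideals are therefore generated by regular sequences. The two spaces of generators are isomorphic $\GL_k$-modules on which the maximal torus of $I(M)$ acts trivially. By the Koszul resolutions, $S/J$ and $S/J''$ have the same graded character for the product of this torus and $\GL_k$.

The theory of harmonic polynomials \cite{KV78}, \cite[\S5.6]{GW09} gives
\[
S/J\cong\bigoplus_\mu V_\mu\otimes F_\mu .
\]
Here $\mu$ runs over the partitions with at most $k$ parts, and the $F_\mu$ are pairwise non-isomorphic irreducible $\GL_k$-modules. Hence $\Hom_{\GL_k}(F_\lambda,S/J'')$ has the character of $V_\lambda$. It is a module for $\GL(M')\times I(M'')$, because this group preserves $J''$ and commutes with $\GL_k$.
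\end{proof}

\begin{cor}\label{classical}
\begin{enumerate}[(i)]
\item In type $B_n$ $(n\geq1)$ with $V$ non-spinorial, $\{\pm2e_1\}$ is admissible.
\item In type $D_n$ $(n\geq3)$ with equal spin labels, $\{\pm2e_1\}$ is admissible.
\item In type $C_n$ $(n\geq3)$ with long label zero, $\{\pm e_1\pm e_2\}$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{degenerate} with $(N,k,a)$ equal to $(2n+1,n,1)$, $(2n,n-1,1)$, and $(2n,n-1,2)$ respectively. Then restrict from $\GL(M')$ to $\SL_2$ in the first two cases and to $\SO_4$ in the third.
\end{proof}

\subsection{Short roots}\label{s4.2}
Suppose $\Phi$ has two root lengths, and let $r\in\{2,3\}$ be the ratio of their squares. For $\Psi\subset\Phi$, denote by $\widetilde\Psi$ the set obtained by multiplying the short roots of $\Phi$ in $\Psi$ by $r$. Then $\widetilde\Phi$ is a multiple of the dual root system, and its Weyl group is $W$. The next lemma is a statement on characters in the spirit of Steinberg's tensor product theorem for the special isogenies \cite[\S11]{St63}.

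\begin{lemma}\label{special}
Suppose all short labels are congruent to $-1$ modulo $r$. Let $\Psi\subset\Phi$ be a subsystem containing $\Phi^s$ such that $\widetilde\Psi$ is closed in $\widetilde\Phi$. Then $\Psi$ is admissible. In particular, $\Phi^s$ is admissible.
\end{lemma}

\begin{proof}
The congruences say that $\lambda+\rho_\Phi$ is an integral weight for $\widetilde\Phi$, and it is strictly dominant. By the Weyl character formula,
\begin{equation}\label{isog}
\Delta_\Phi\,\chi=\Delta_{\widetilde\Phi}\,\widetilde\chi
\end{equation}
for an irreducible character $\widetilde\chi$ of $\widetilde\Phi$. Since $\Phi\setminus\Psi=\widetilde\Phi\setminus\widetilde\Psi$, we can cancel common factors to get $\Delta_\Psi\chi=\Delta_{\widetilde\Psi}\widetilde\chi$. As $\widetilde\Psi$ is closed, the right side has non-negative coefficients at strictly dominant weights. So Proposition \ref{adm} applies. For $\Psi=\Phi^s$, the system $\widetilde\Psi$ consists of the long roots of $\widetilde\Phi$ and is closed.
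\end{proof}

\begin{cor}\label{F4}
In type $C_4$ with $\lambda=\omega_2$ or $\omega_1+\omega_2+\omega_3$, the set $R$ is an admissible system of type $F_4$.
\end{cor}

\begin{proof}
The set $R$ is of type $F_4$ and has the same short roots as $\Phi$. For $\lambda=\omega_2$, the weights are the $24$ short roots and zero with multiplicity $3$. This is the character of the $F_4$-module $\C^{26}\oplus\C$. For the weight with short labels $1$ and long labels $0$, we have $\widetilde\chi=1$ in (\ref{isog}). Its character is then the product of $e^{\alpha/2}+e^{-\alpha/2}$ over the positive short roots $\alpha$, both for $C_4$ and for $F_4$.
\end{proof}

Let $\gamma$ and $\delta$ be the short and the long simple root joined by the multiple bond. Define
\[
\Sigma=\Phi^s\cap(\R\gamma+\R\delta).
\]
This is a subsystem of $\Phi$ that is not closed. If $r=2$, it is $\{\pm\gamma,\pm(\gamma+\delta)\}$. If $r=3$, it is $\Phi^s$.

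\begin{lemma}\label{obstruction}
Let $a$ and $b$ be the labels of $\gamma$ and $\delta$. Then $\Sigma$ is not admissible in the following cases:
\begin{enumerate}[(i)]
\item $r=2$, $a$ is even, and $b\neq0$;
\item $r=3$ and $a\not\equiv2\pmod 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \S\ref{s2.3}, it suffices to consider the $\{\gamma,\delta\}$-face. Choose coordinates with $\gamma=e_1-e_2$ and $\delta=2e_2$, and put $x_j=e^{e_j}$. The face is the $\mathfrak{sp}_4$-module of highest weight $(p,q)=(a+b,b)$. Write $U_l(x)=x^{l-1}+x^{l-3}+\dots+x^{1-l}$. Its character $\chi_{p,q}$ satisfies
\begin{equation}\label{C2}
\Delta_\Sigma\,\chi_{p,q}=U_{p+2}(x_1)U_{q+1}(x_2)-U_{q+1}(x_1)U_{p+2}(x_2).
\end{equation}
As $p\equiv q\pmod2$, the coefficient of $x_1^qx_2^{q-1}$ is $-1$. As $q\geq1$, the weight $(q,q-1)$ is strictly $\Sigma$-dominant.

(ii) The long roots form a system of type $A_2$ with base $\delta$, $3\gamma+\delta$, and $s_\gamma$ exchanges these two roots. Write a weight $\nu$ as $(x,y)$, where
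\[
x=\langle\nu,\delta^\vee\rangle,\qquad y=\langle\nu,(3\gamma+\delta)^\vee\rangle=x+\langle\nu,\gamma^\vee\rangle.
\]
Let $\theta_{x,y}$ be the irreducible character of this $A_2$ with highest weight $(x,y)$. The Weyl group of the long roots has index two in $W$. Splitting the Weyl numerator along the two cosets gives
\[
\Delta_\Sigma\,\chi=\theta_{b,\,a+b+1}-\theta_{a+b+1,\,b}.
\]
The weights of the two terms satisfy $x-y\equiv-(a+1)$ and $x-y\equiv a+1\pmod3$ respectively. Since $3\nmid a+1$, nothing cancels. If $a\equiv1\pmod3$, the minuscule weight $(0,1)$ occurs in the second term. If $a\equiv0\pmod3$, then $(0,2)$ occurs in it. Indeed, $(a+b+1,b)-(0,2)$ has the coordinates $(2a+3b)/3$ and $(a+3b-3)/3$ in the base of long roots, and these are non-negative integers because $\lambda\neq0$. Both $(0,1)$ and $(0,2)$ are strictly $\Sigma$-dominant.
\end{proof}

\section{Proofs of the main results}\label{s5}

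\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{necessary}, the first assertion of (i) will follow once $\{\pm\beta\}$ is shown to be admissible for every $\beta\in R$. This is clear for $\beta\in\Phi$. For the cases of Definition \ref{defR}, we use Corollary \ref{rules} to conjugate by $W$ and to pass to the factors involved.

Case (b) follows from Corollary \ref{F4}, and case (c) from Corollary \ref{classical}(i). Case (a) in type $D_n$ follows from Corollary \ref{classical}(ii), after renumbering the diagram if $n=4$.

In case (a) for $A_2$, let $a$ be the common label. The weights of $V_i$ lie in $Q_i$, on which $\beta^\vee$ is integral, and $s_\beta$ preserves $\chi_i$. The multiplicity of $\mu\in Q_i$ is $\max(0,a+1-\|\mu\|)$, where $\|\cdot\|$ is the norm whose unit ball is the convex hull of the roots. This norm is convex and invariant under $s_\beta$. So $\|\mu+\beta\|\geq\|\mu\|$ whenever $\langle\mu,\beta^\vee\rangle\geq0$, which gives (\ref{pos}).

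In case (d), we may take $\beta=e-e'$. By Lemma \ref{cube}, $\chi$ is the product of $u_s(x)u_s(x')$ and a character in the other variables. The terms of $u_s(x)u_s(x')$ of a given total degree form an unbroken $\beta$-string that is symmetric under $s_\beta$ and has all multiplicities one. So Proposition \ref{adm} applies.

We have shown that $R$ is the union of all admissible systems. It is therefore stable under $\Aut(\chi)$. For $\beta\in R$, this group contains $s_\beta$, and $\beta^\vee$ is integral on $X\supset R$. Hence $R$ is a root system, which completes (i). Moreover, every reduced subsystem of $R$ satisfies condition (i) of Proposition \ref{adm}. So (ii) follows from that proposition.\qed

\subsection{Proof of Theorem \ref{rigid}}
The definition of rigidity allows conjugation by all of $\GL(V)$. We first show that $\bZ$ suffices.

\begin{lemma}\label{strong}
The representation $V$ is rigid if and only if every admissible system is a closed subsystem of $\Phi$.
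\end{lemma}

\begin{proof}
The condition is sufficient by Corollary \ref{rules}(iii). Suppose $V$ is rigid, and let $\bH$ have maximal torus $\bT$ and roots $\Psi$. Choose $g\in\GL(V)$ with $g\bH g^{-1}\subset\bG$. After multiplying $g$ by an element of $\bG$, we may assume that it normalizes $\bT$. It then induces an element of $\Aut(\chi)$ that carries $\Psi$ to a closed subsystem of $\Phi$. So it is enough to prove that every $\sigma\in\Aut(\chi)$ preserves $\Phi$.

We already know that no admissible system has more elements than $\Phi$. This excludes case (b) of Definition \ref{defR}, by Corollary \ref{F4}. It also excludes two cubical factors of size $2$, because the product of the spin characters of $B_n$ and $B_{n'}$ is the spin character of $B_{n+n'}$. Note also that $\sigma\Phi\subset R$.

Let $\Phi_i$ be a factor not of type $B$. By \S\ref{s2.2}, $\sigma Q_i=Q_j$ and $\sigma\Phi_i^s=\Phi_j^s$ for some factor $\Phi_j$ not of type $B$. The orthogonal projection of $\chi$ to $E_i$ is a positive multiple of $\chi_i$, and the least nonzero coefficient of $\chi_i$ is $1$. The same holds for $j$, so $\sigma\chi_i=\chi_j$. Replacing $\Phi_j$ by $\sigma\Phi_i$, or $\Phi_i$ by $\sigma^{-1}\Phi_j$, thus turns $\Phi$ into an admissible system. Hence $|\Phi_i|=|\Phi_j|$, and the two factors have the same type. If they are simply laced, then $\sigma\Phi_i=\Phi_j$. If not, then $\sigma\Phi_i\subset R\cap E_j=\Phi_j$.

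The short roots of the factors of type $B$ are permuted by $\sigma$. Let $e+e'$ be a long root of a factor $\Phi_i$ of type $B_n$, $n\geq2$, and suppose $\sigma e$ and $\sigma e'$ lie in different factors. Since $\sigma e+\sigma e'\in R$, these factors are cubical of a common size $s$, and $s\neq2$. Then $u_s$ splits off from $\chi$ in the variable attached to $\sigma e$, and hence also in the variable attached to $e$. By Lemma \ref{cube}, $\Phi_i$ is cubical of size $s$. This is impossible for $n\geq2$. We conclude that $\sigma\Phi=\Phi$.
\end{proof}

For a factor with two root lengths, let $\Sigma_i\subset\Phi_i$ be the subsystem defined in \S\ref{s4.2}.

\begin{prop}\label{criterion}
The representation $V$ is rigid if and only if $R=\Phi$ and none of the $\Sigma_i$ is admissible.
\end{prop}

\begin{proof}
The conditions are necessary by Lemma \ref{strong} and Theorem \ref{main}(i). Conversely, assume $R=\Phi$, and let $\Psi\subset\Phi$ be admissible and not closed. Choose $\alpha,\beta\in\Psi$ with $\alpha+\beta\in\Phi\setminus\Psi$. Since $\Psi$ is a root system, $(\alpha,\beta)\geq0$. So $\alpha+\beta$ is longer than $\alpha$ and $\beta$, and these are short roots of a factor $\Phi_i$ with two root lengths.

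Let $P$ be the plane they span. Then $\Phi\cap P$ is of type $B_2$ or $G_2$, and $\alpha,\beta$ generate its short roots under reflections. The reflections in the short roots, together with $-1$, permute its long roots transitively. Since $\alpha+\beta\notin\Psi$, the system $\Psi\cap P$ consists exactly of the short roots in $P$. It is admissible by Corollary \ref{rules}(i). A plane spanned by roots is $W$-conjugate to one spanned by simple roots, so $\Psi\cap P$ is conjugate to $\Sigma_i$. Hence $\Sigma_i$ is admissible. The proposition now follows from Lemma \ref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We apply Proposition \ref{criterion}, first to simple $\bG$. In the simply laced types it asks only that $R=\Phi$. Cases (a) and (c) of Definition \ref{defR} then give the rows of the table for types $A$, $D$, $E$.

In type $B_n$ with $n\geq2$, we have $R\neq\Phi$ if $V$ is not spinorial. If $V$ is spinorial, its short label is odd, so $\Phi^s$ and its closed subsystem $\Sigma$ are admissible by Lemma \ref{special}. In type $G_2$ we have $R=\Phi$, and the assertion follows from Lemmas \ref{special} and \ref{obstruction}(ii). This proves (i).

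In types $C_n$ and $F_4$, we have $R=\Phi$ except in case (b). In that case the label of $\delta$ is zero, so $\Sigma$ is admissible by Corollary \ref{classical}(iii). Thus $V$ is rigid if and only if $\Sigma$ is not admissible. For $\Psi=\Sigma$, the failure of (\ref{pos}) is exactly (\ref{mixed}). The remaining statements in (ii) follow from Lemma \ref{obstruction}(i), Lemma \ref{special}, and Corollary \ref{classical}(iii).

Now let $\bG$ be arbitrary. By Corollary \ref{rules}(ii), the conditions of Proposition \ref{criterion} hold for $V$ if and only if they hold for every $V_i$ and case (d) does not occur. If every $V_i$ is rigid, there is no factor of type $B_n$ with $n\geq2$. Case (d) then means that two factors of type $A_1$ have the same dimension.
\end{proof}

\begin{remark}\label{C3}
In type $C_3$, the highest weights $\omega_1+\omega_2+2\omega_3$ and $\omega_2+2\omega_3$ have the same labels at $\gamma$ and $\delta$. The first is not rigid, since its short labels are odd. The second is $(3,3,2)$ in coordinates. By the branching rule for $\Sp_6\supset\Sp_2\times\Sp_4$ \cite[Chapter 8]{GW09}, its weight spaces with first coordinate $2$ have the $\mathfrak{sp}_4$-character $\chi_{2,2}+\chi_{3,1}+\chi_{3,3}$. By (\ref{C2}), the product of this character with $\Delta_\Sigma$ has the coefficient $1-1-1$ at the weight $(1,0)$. So the second representation is rigid.
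\end{remark}

\begin{remark}
For a spinorial representation of a simple group of type $B_n$, the test (\ref{pos}) is always satisfied. Indeed, $R=\Phi$, and every subsystem of $B_n$ is closed in some product $B_{n_1}\times\dots\times B_{n_t}$ with $\sum n_j=n$. This product is admissible by Lemma \ref{special}. So the groups with maximal torus $\bT$ correspond to all subsystems of $B_n$, closed or not.
\end{remark}

\subsection{Proof of Corollary \ref{galois}}
By \cite[Theorem 3.19]{Hui13}, the formal character of $\bG_\ell\subset\GL_{N,\C}$ is independent of $\ell$. After conjugation, $\bG_\ell$ and $\bG_{\ell_0}$ therefore have a common maximal torus. Part (i) follows from Theorem \ref{main}(i). Part (ii) follows from the definition of rigidity, and Theorem \ref{rigid} says when it applies.\qed

\end{document}
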